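# A determinant proof of the Brill–Noether bound for singular curves on K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flamini, Knutsen and Pacienza proved that if an integral curve generates the Picard group of a K3 surface, then its normalization has no $\mathfrak g^r_d$ with negative singular Brill–Noether number. We prove this by computing determinants of rational functions. The bound becomes the statement that a Grassmannian misses a linear subspace. The proof uses no deformations, no bundles of higher rank, no Chern classes, and neither Riemann–Roch nor Serre duality on the surface.

## 1. Introduction

The main theorem of Flamini, Knutsen and Pacienza is the following.

**Theorem A** ([FKP, Theorem 1]). *Let $S$ be a complex K3 surface with $\operatorname{Pic}(S)=\mathbb Z[L]$ and $L^2>0$. Let $X\in|L|$ be a reduced irreducible curve of arithmetic genus $p$, with arbitrary singularities. Let $\nu\colon C\to X$ be its normalization, of genus $g$. If*
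$$\rho_{\rm sing}:=\rho(g,r,d)+p-g=p-(r+1)(g-d+r)$$
*is negative, then $W^r_d(C)=\emptyset$.*

This note gives a new proof of Theorem A. The classification of hyperelliptic cases in [FKP, Theorem 2] is a separate result and is not treated here.

### Known proofs

For smooth $X$, the theorem is due to Lazarsfeld [L]. The proof in [FKP] pushes a line bundle on $C$ forward to $X$. It then deforms the resulting sheaf to a line bundle on a smooth curve, using a theorem of Gómez [G], and applies Lazarsfeld's theorem. Bayer [B] obtains the bound for sheaves on all curves in $|L|$ by wall-crossing, together with the dimensions of the Brill–Noether loci.

The simplest earlier proof I know is that of Ciliberto and Knutsen [CK, Theorem 3.1], who run Lazarsfeld's argument directly on the singular curve. It has five steps:

1. Replace the pushed-forward sheaf by its globally generated part.
2. Show that the kernel of the evaluation map on $S$ is locally free, and that its dual $E$, the Lazarsfeld–Mukai bundle, is generated away from a finite set.
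3. Compute the Chern classes of $E$, and obtain $\chi(E\otimes E^\vee)\ge4$ from Hirzebruch–Riemann–Roch.
4. Use Serre duality on $S$ to find a nonscalar endomorphism of $E$, and subtract an eigenvalue.
5. Decompose $L$ using the image and cokernel of that endomorphism. This needs a lemma on generically generated torsion-free sheaves with trivial first Chern class.

Recent extensions by Shatova [S] and Tanaka [T] also rest on endomorphisms of this bundle.

### What is new

We replace all five steps by a row reduction, a comparison of four determinants, and a dimension count. The argument does not involve the canonical class, so it proves a more general statement at no extra cost.

**Theorem B.** *Let $S$ be a smooth projective variety over an algebraically closed field $k$, with $H^1(S,\mathcal O_S)=0$. Let $X\subset S$ be a prime divisor, and put $N=\mathcal O_S(X)|_X$. Assume that*
$$\text{there is no decomposition } X\sim M+M' \text{ with } h^0(M)\ge2 \text{ and } h^0(M')\ge 2. \tag{$*$}$$
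*Then every torsion-free coherent sheaf $\mathcal A$ of rank one on $X$ satisfies*
$$h^0(\mathcal A)\cdot\dim\operatorname{Hom}(\mathcal A,N)\ \le\ \dim|X|.$$

Condition $(*)$ is the weaker hypothesis mentioned in [FKP, Remark 1.1], so that form of Theorem A is covered too.

Section 2 proves Theorem B from first principles and the projective dimension theorem. Section 3 deduces Theorem A using adjunction, together with duality and Riemann–Roch on curves. Section 4 credits related ideas.

## 2. Proof of Theorem B

Let $K=k(S)$ be the function field. Let
$$R=H^0(S,\mathcal O_S(X))\subset K$$
be the space of rational functions with at most a simple pole along $X$ and no other poles. Thus $\dim R=\dim|X|+1$.

Write $\operatorname{res}\colon\mathcal O_S(X)\to N$ for the restriction map, whose kernel is $\mathcal O_S$. Since $H^1(\mathcal O_S)=0$, we have an exact sequence
$$0\longrightarrow k\longrightarrow R\xrightarrow{\ \operatorname{res}\ }H^0(X,N)\longrightarrow0. \tag{1}$$

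Let $s_1,\dots,s_n$ be a basis of $H^0(\mathcal A)$. Put $T=\operatorname{Hom}(\mathcal A,N)$ and $m=\dim T$. We may assume $n,m\ge1$. A nonzero map between torsion-free sheaves of rank one on $X$ is injective. Hence
$$t(s_1),\dots,t(s_n)\ \text{ are linearly independent over $k$ whenever } 0\ne t\in T. \tag{2}$$

Define a $k$-vector space of column vectors in $K^n$ by
$$U=\{\,u\in R^n:\ \text{there is } t\in T \text{ with } \operatorname{res}(u_i)=t(s_i) \text{ for all } i\,\}.$$
By (2), the element $t$ is determined by $u$. By (1), the linear map $U\to T$, $u\mapsto t$, is surjective with kernel $k^n$. Therefore
$$k^n\subset U,\qquad \dim_k U=n+m .$$

**Lemma 1.** *The determinant of any $n$ vectors of $U$ lies in $R$.*

*Proof.* The entries are regular away from $X$, so we need only bound the pole along $X$. Let $\eta$ be the generic point of $X$. The stalk $\mathcal A_\eta$ is a one-dimensional vector space over $k(X)$, spanned by $s_1$. For $i\ge2$, choose $c_i\in\mathcal O_{S,\eta}$ restricting to $s_i/s_1\in k(X)$.

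For every $u\in U$, with associated map $t$, we have at $\eta$
$$\operatorname{res}(u_i-c_iu_1)=t(s_i-c_is_1)=0 .$$
So $u_i-c_iu_1$ has no pole along $X$.

Given a matrix with columns in $U$, subtract $c_i$ times the first row from the $i$-th row, for each $i\ge 2$. Now only the first row can have poles along $X$, and these are simple. Hence the determinant has at most a simple pole along $X$. ∎

**Lemma 2.** *If $n$ vectors of $U$ are linearly independent over $k$, then their determinant is nonzero.*

*Proof.* Suppose they are dependent over $K$. Choose among them a maximal $K$-independent subset $e_1,\dots,e_j$, so that $1\le j<n$. Let $v$ be one of the remaining vectors. Then
$$v=a_1e_1+\dots+a_je_j$$
with coefficients $a_i\in K$, not all in $k$. Renumber so that $a:=a_1\notin k$.

Since $k^n\subset U$, we can extend $e_1,\dots,e_j$ to a $K$-basis $e_1,\dots,e_n$ of $K^n$ consisting of vectors of $U$. Let $\lambda\colon K^n\to K$ be the linear form giving the coefficient of $e_n$ in this basis. Note that $\lambda(v)=0$.

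We claim that some $w\in U$ has $b:=\lambda(w)\notin k$. Suppose instead that $\lambda(U)\subset k$. Since $k^n\subset U$, we can write $\lambda(u)=\sum\lambda_iu_i$ with constants $\lambda_i\in k$, not all zero. Take $u\in U$ whose associated map $t$ is nonzero. As $\lambda(u)$ is constant,
$$0=\operatorname{res}(\lambda(u))=\sum\lambda_i\,t(s_i).$$
This contradicts (2), and proves the claim.

Now put $\Delta=\det(e_1,\dots,e_n)\ne0$. Replacing $e_1$ by $v$ multiplies this determinant by $a$. Replacing $e_n$ by $w$ multiplies it by $b$. Making both replacements multiplies it by $ab$, because $\lambda(v)=0$. By Lemma 1,
$$\Delta,\quad a\Delta,\quad b\Delta,\quad ab\Delta\ \in\ R. \tag{3}$$

Let $Y=X+\operatorname{div}\Delta$, and let $P_a$ and $P_b$ be the divisors of poles of $a$ and $b$. By (3), the coefficient in $Y$ of any prime divisor $\Gamma$ is at least
$$\max\{0,\ -\operatorname{ord}_\Gamma a,\ -\operatorname{ord}_\Gamma b,\ -\operatorname{ord}_\Gamma a-\operatorname{ord}_\Gamma b\}.$$
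This maximum is the coefficient of $\Gamma$ in $P_a+P_b$. Hence $Y\ge P_a+P_b$.

It follows that $1,a$ are independent sections of $\mathcal O_S(P_a)$, and that $1,b$ are independent sections of $\mathcal O_S(Y-P_a)$. Since $X\sim P_a+(Y-P_a)$, this contradicts $(*)$. ∎

**End of the proof.** By Lemma 1, the determinant defines a $k$-linear map
$$\textstyle\det\colon\bigwedge^n_kU\longrightarrow R .$$
Its kernel is cut out by $\dim|X|+1$ linear forms. By Lemma 2, these forms have no common zero on the Grassmannian
$$\textstyle\operatorname{Gr}(n,U)\subset\mathbb P\big(\bigwedge^n_kU\big),$$
which has dimension $nm$. On a projective variety of dimension $nm$, any $nm$ or fewer linear forms have a common zero [H, Theorem I.7.2]. Therefore $nm\le\dim|X|$. ∎

## 3. Proof of Theorem A

Every divisor $M$ on $S$ is linearly equivalent to $cX$ for some integer $c$, and $h^0(M)\ge2$ forces $c\ge1$. So $(*)$ holds.

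Since $K_S=0$, adjunction identifies $N$ with the dualizing sheaf $\omega_X$. Duality on the curve $X$ gives $\operatorname{Hom}(\mathcal A,\omega_X)\cong H^1(\mathcal A)^\vee$ for every coherent sheaf $\mathcal A$ [H, §III.7]. In particular, (1) gives $\dim|X|=h^0(\omega_X)=p$. Theorem B therefore says that
$$h^0(\mathcal A)\,h^1(\mathcal A)\le p \tag{4}$$
for every torsion-free sheaf $\mathcal A$ of rank one on $X$.

Suppose $A\in W^r_d(C)$. Then $h^0(A)\ge r+1$, so Riemann–Roch on $C$ gives $h^1(A)\ge g-d+r$. Since $\nu$ is finite and birational, $\nu_*A$ is torsion-free of rank one and has the same cohomology as $A$. By (4),
$$p\ \ge\ h^0(A)\,h^1(A)\ \ge\ (r+1)\,h^1(A)\ \ge\ (r+1)(g-d+r).$$
That is, $\rho_{\rm sing}\ge0$. ∎

## 4. Remarks and credits

**The meaning of $\rho_{\rm sing}$.** Suppose $A$ has degree $d$, with $h^0(A)=r+1$ and $h^1(A)>0$. Lemmas 1 and 2 give a morphism
$$\operatorname{Gr}(r+1,U)\longrightarrow|L|=\mathbb P^p .$$
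It pulls $\mathcal O(1)$ back to the ample Plücker bundle, so it is finite. The number $\rho_{\rm sing}$ is exactly the codimension of its image.

**Other known bounds covered by the proof.**

- For smooth $X$, inequality (4) is the nonexistence part of Lazarsfeld's theorem [L], which we have not used.
- If $A\in W^r_d(C)$, then $h^0(A^{\otimes l})\ge lr+1$ for every $l\ge1$. So (4) gives $p\ge(lr+1)(g-ld+lr)$. The optimal choice of $l$ is the bound of [CK, Theorem 3.1].
- Take $S$ in Theorem B to be a prime Fano threefold of genus $g$, anticanonically embedded in $\mathbb P^{g+1}$. Take $X$ to be a smooth hyperplane section, with hyperplane class $H$. We obtain $h^0(M)\,h^0(H-M)\le g+1$ for every divisor $M$ on $X$. This is Tanaka's "weak Brill–Noether generality" [T, §3.1].

**Related ideas.** When $S$ is a surface and $\mathcal A$ is globally generated, $U$ is the space of sections of the Lazarsfeld–Mukai bundle of [L], written in coordinates. That bundle suggested the definition of $U$, although the proof does not use it.

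Bounding the sections of a determinant by the dimension of a Grassmannian is a classical device. It is familiar from the Castelnuovo–de Franchis inequality, and Paranjape and Ramanan use it for bundles on curves [PR, Lemma 3.9].

For the rigid Lazarsfeld–Mukai bundle of rank two, Voisin [V] observed that the determinant does not vanish on nonzero decomposable tensors. The resulting finite map to $|L|$ is used by Kemeny [K]. Geiger and Kretschmer [GK, §2] prove a counterpart of Lemma 2 for sheaves of any rank on surfaces, using saturations and first Chern classes.

To my knowledge, what is new here is the use of this dimension count in place of simplicity and Riemann–Roch to prove the Brill–Noether bound, the elementary proofs of Lemmas 1 and 2, and the generality of Theorem B.
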